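\documentclass[a4paper, 11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\PP{\mathbb{P}}
\def\E{\mathcal E}
\def\O{\mathcal O}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title[On Lopez's positivity theorem for Ulrich bundles]{On Lopez's positivity theorem for Ulrich bundles: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\E$ be a rank $r$ Ulrich bundle on a smooth variety $X \subseteq \PP^N$ of dimension $n$ and degree $d$. A theorem of Lopez bounds from below the degree of $c_1(\E)$ on subvarieties through a point lying on no line of $X$. When $X$ is not covered by lines, it also says that $\E$ is big and that $c_1(\E)^n \ge r(d-1)$ for $r \ge 2$. We prove the whole theorem by prescribing the values of sections on a finite linear section of $X$ and applying B\'ezout's inequality to their wedge products. In particular, Sierra's degree bound for globally generated bundles is not needed. The method also gives the sharper bound $c_1(\E)^n \ge r^n(d-1)/2^{n-1}$.
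\end{abstract}

\maketitle

\section{Introduction}

A vector bundle $\E$ on a smooth $n$-dimensional variety $X \subseteq \PP^N$ is called Ulrich for $(X,\O_X(t))$ when the twists $\E(-t), \E(-2t), \ldots, \E(-nt)$ have no cohomology (see \cite{es, b} for the general theory). Such a bundle is generated by its sections, and one may ask what keeps it from being strictly positive. Lopez discovered that the only obstacle comes from the lines of $X$.

\begin{bthm}[{Lopez \cite[Thm.~1]{lo}}]
\label{main}
Consider a smooth irreducible variety $X \subseteq \PP^N$ with $\dim X = n \ge 1$ and $\deg X = d$, an integer $t \ge 1$, and a bundle $\E$ of rank $r$ that is Ulrich for $(X,\O_X(t))$.
\begin{itemize}
\item[(i)] Let $x \in X$. If $t=1$, suppose that no line of $X$ passes through $x$. Then each subvariety $Z \subseteq X$ with $x \in Z$ and $\dim Z = k \ge 1$ satisfies
$$c_1(\E)^k \cdot Z \ge r^k \mult_x(Z).$$
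\item[(ii)] If $t \ge 2$ or $X$ contains no line, then $c_1(\E)$ is ample.
\item[(iii)] If $t \ge 2$ or $X$ is not covered by lines, then $\E$ is big and $c_1(\E)^n \ge r^n$.
\item[(iv)] If the hypothesis of {\rm (iii)} holds and $r \ge 2$, then $c_1(\E)^n \ge r(d-1)$.
\end{itemize}
\end{bthm}

Our purpose is to give a short, self-contained proof of all four statements.

Let us first describe the known arguments. In \cite[\S 7]{lo} one blows up $x$, shows that a suitable divisor on the blow-up is ample, and transfers the regularity of $\E$ to the blow-up. Then (i)--(iii) follow from the theorems of Kleiman and Nakai--Moishezon and from the positivity of Schur polynomials of nef bundles \cite{dps}. Buttinelli \cite{bu} extended this strategy to ample and free polarizations.

The closest work to ours is that of Lopez and Sierra \cite{ls}, who found a more direct method. By restricting to finite linear sections, they show that $\E$ separates two points whenever the line joining them is not in $X$ \cite[Lemmas 3.1 and 3.2]{ls}. They pass to $\det \E$ by wedge products, and they note in \cite[Rmk.~4.1]{ls} that this bounds the Seshadri constants of ample Ulrich bundles. For (i)--(iii) we follow their method and claim no new idea.

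Part (iv) involves the degree of $X$, which separation of two points does not detect. The only earlier proof we know of rests on a theorem of Sierra \cite[Thm.~1]{si}: a globally generated bundle of rank $r \ge 2$ with $c_1(\E)^n>0$, other than $\O_X^{\oplus(r-1)} \oplus \det \E$, satisfies $c_1(\E)^n \ge h^0(\E)-r$. That theorem is proved by means of a splitting criterion, a reduction to a possibly singular curve cut out by divisors in $|\det \E|$, and an induction on the rank using the Riemann--Roch and Clifford theorems on that curve.

The new step here, Proposition \ref{key}, replaces all of this with two wedge products. Let $\Gamma$ be a general linear section of $X$ consisting of $d$ points. The first product is a divisor $D \in |\det \E|$ of multiplicity at least $r$ at $d-1$ points of $\Gamma$. The second shows that the divisors of $|\det \E|$ through $\Gamma$ have no other common point. Cutting $D$ with $n-1$ of them gives (iv). In this way the entire theorem comes from the two standard lemmas of Section \ref{standard}, which are already needed for (i).

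A small variation gives more. The next bound implies (iv), improves it when $r \ge 3$ and $n \ge 2$, and is attained in every rank on cubic surfaces (see Remark \ref{sharp}).

\begin{bthm}
\label{main2}
In the setting of Theorem \ref{main}, suppose that $t \ge 2$ or that $X$ is not covered by lines. Then, for any rank $r \ge 1$,
$$c_1(\E)^n \ge \frac{r^n}{2^{n-1}}(t^nd-1).$$
\end{bthm}

The ground field is $\mathbb C$. We write $\E_x$ for the fiber of $\E$ at a point $x$ and $\PP(\E)$ for the bundle of one-dimensional quotients of $\E$. As in \cite{lo}, $\E$ is called big when $\O_{\PP(\E)}(1)$ is big.

\section{Two standard lemmas}
\label{standard}

From now on $X \subseteq \PP^N$ is smooth and irreducible, of dimension $n \ge 1$ and degree $d$. The only property of Ulrich bundles that we use is that they are \emph{$0$-regular}, meaning that $H^i(\E(-i))=0$ for all $i \ge 1$.

The first lemma is the usual hyperplane induction for regular sheaves \cite[Lecture 14]{m}. For Ulrich bundles compare \cite[Lemma 3.1]{ls}.

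\begin{lemma}
\label{values}
Let $\E$ be a $0$-regular vector bundle on $X$ and let $\Lambda \subset \PP^N$ be a linear subspace meeting $X$ in a finite set $\Gamma$. Then the evaluation map $H^0(\E) \to \bigoplus_{x \in \Gamma} \E_x$ is surjective. In particular, taking $\Lambda$ to be a point, $\E$ is globally generated.
\end{lemma}

\begin{proof}
Take general hyperplanes $H_1, \ldots, H_n$ containing $\Lambda$ and consider the schemes $X_0=X$ and $X_j = X \cap H_1 \cap \ldots \cap H_j$. No curve of $X$ lies in $\Lambda$, so $\dim X_j = n-j$. As $X$ is smooth, the local equations of the $H_j$ form a regular sequence, and for $1 \le j \le n$ we have an exact sequence
$$0 \to \E_{|X_{j-1}}(-1) \to \E_{|X_{j-1}} \to \E_{|X_j} \to 0.$$
Suppose that $\E_{|X_{j-1}}$ is $0$-regular. Twisting by $-i$ shows that $H^i(\E_{|X_j}(-i))=0$ for $i \ge 1$, so $\E_{|X_j}$ is $0$-regular. Also, every section of $\E_{|X_j}$ lifts to $X_{j-1}$, because $H^1(\E_{|X_{j-1}}(-1))=0$. By induction $H^0(\E) \to H^0(\E_{|X_n})$ is surjective. This suffices, since $X_n$ is a finite scheme containing $\Gamma$.
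\end{proof}

The second lemma is B\'ezout's inequality, in the form familiar from the study of Seshadri constants. We use the following classical fact \cite[Cor.~12.4]{f}. If a $k$-dimensional subvariety $Z$ and effective divisors $D_1, \ldots, D_k$ of $X$ have $x$ as an isolated common point, then their intersection multiplicity at $x$ is at least $\mult_x(Z) \prod_j \mult_x(D_j)$. We extend $\mult_x$ to cycles by linearity.

\begin{lemma}
\label{bezout}
Let $L$ be a line bundle on $X$, let $S \subset X$ be a finite set and let $m \ge 1$. Suppose that for each $y \in X \setminus S$ some section of $L$ is nonzero at $y$ and vanishes to order at least $m$ at all points of $S$. Then every effective cycle $Z$ on $X$ of pure dimension $k \ge 0$ satisfies
$$L^k \cdot Z \ge m^k \sum_{x \in S} \mult_x(Z).$$
\end{lemma}

\begin{proof}
The case $k=0$ is clear, and by linearity we may assume that $Z$ is a variety. The divisors in $|L|$ of multiplicity at least $m$ at all points of $S$ form a linear system with finite base locus. Hence $k$ general members meet $Z$ in a finite set, and $L^k \cdot Z$ is the sum of the intersection multiplicities at the points of this set. These are all positive, and each $x \in S \cap Z$ contributes at least $m^k \mult_x(Z)$.
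\end{proof}

\section{Wedge products at points not on lines}

We now produce sections of $\det \E$ to which Lemma \ref{bezout} applies. Note that if $m$ of the sections $s_1, \ldots, s_r$ of a rank $r$ bundle vanish at a point, then $s_1 \wedge \ldots \wedge s_r$ vanishes there to order at least $m$. Indeed, locally it is a determinant in which $m$ columns have entries in the maximal ideal.

The case of a single point is as in \cite[Lemma 3.2 and proof of Thm.~1]{ls}.

\begin{lemma}
\label{two}
Let $\E$ be a $0$-regular bundle of rank $r$ on $X$. Let $x \in X$ be a point lying on no line of $X$ and let $y \in X \setminus \{x\}$. Then:
\begin{itemize}
\item[(a)] the sections of $\E$ vanishing at $x$ generate $\E_y$;
\item[(b)] some section of $\det \E$ is nonzero at $y$ and vanishes to order at least $r$ at $x$.
\end{itemize}
\end{lemma}

\begin{proof}
The line through $x$ and $y$ is not contained in $X$, so Lemma \ref{values} applies to it and gives (a). For (b), take the wedge product of $r$ sections that vanish at $x$ and give a basis of $\E_y$.
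\end{proof}

Next we use all the points of a linear section at once.

\begin{prop}
\label{key}
Let $\E$ be a $0$-regular bundle of rank $r \ge 2$ on $X$. If $X$ is not covered by lines, then $c_1(\E)^n \ge r(d-1)$.
\end{prop}

\begin{proof}
The lines of $X$ are parametrized by a projective scheme, so their union is closed, and by hypothesis it has dimension less than $n$. Thus a general linear subspace of codimension $n$ meets $X$ in a set $\Gamma = \{x_1, \ldots, x_d\}$ of $d$ distinct points, none lying on a line of $X$. Put
$$V_i = \{ s \in H^0(\E) : s(x_j)=0 \text{ for all } j \ne i \}.$$
By Lemma \ref{values}, $V_i$ maps onto $\E_{x_i}$. So any section of $\E$ agrees on $\Gamma$ with an element of $V_1 + \ldots + V_d$. The difference vanishes on $\Gamma$, hence lies in $V_1$, and therefore
\begin{equation}
\label{sum}
H^0(\E) = V_1 + \ldots + V_d.
\end{equation}

Choose $r$ sections in $V_1$ giving a basis of $\E_{x_1}$. Their wedge product is nonzero at $x_1$, so it defines a divisor
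\begin{equation}
\label{div}
D \in |\det \E| \quad \text{with} \quad \mult_{x_j}(D) \ge r \ \text{ for } 2 \le j \le d.
\end{equation}

Now let $y \in X \setminus \Gamma$. By \eqref{sum} and global generation, there are an index $i$ and a section $s_1 \in V_i$ with $s_1(y) \ne 0$. By Lemma \ref{two}(a) there are sections $s_2, \ldots, s_r$ vanishing at $x_i$ such that $s_1(y), \ldots, s_r(y)$ is a basis of $\E_y$. Then $s_1 \wedge \ldots \wedge s_r$ is nonzero at $y$. It vanishes on $\Gamma \setminus \{x_i\}$ because $s_1$ does, and at $x_i$ because $s_2$ does (here we use $r \ge 2$). Hence Lemma \ref{bezout} applies with $L = \det \E$, $S=\Gamma$, $m=1$ and $Z=D$, and gives
\[
c_1(\E)^n = c_1(\E)^{n-1} \cdot D \ge \sum_{j=1}^d \mult_{x_j}(D) \ge r(d-1). \qedhere
\]
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
If $t \ge 2$, re-embed $X$ by $\O_X(t)$. Its degree becomes $t^nd \ge d$, and it contains no line, since the degree of every curve is now a multiple of $t$. So it is enough to treat the case $t=1$, in which $\E$ is $0$-regular.

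(i) By Lemma \ref{two}(b), this is Lemma \ref{bezout} with $L = \det \E$, $S=\{x\}$ and $m=r$.

(ii) The line bundle $\det \E$ is globally generated, and by (i) the morphism it defines contracts no curve. This morphism is therefore finite, and $\det \E$ is ample.

(iii) Choose $x$ lying on no line of $X$. The inequality is (i) for $Z=X$. For bigness, consider the morphism $\varphi : \PP(\E) \to \PP(H^0(\E))$ defined by $\O_{\PP(\E)}(1)$. A point of $\PP(\E)$ over $y \in X$ is a nonzero linear form $\lambda$ on $\E_y$, up to scalars, and its image is the form $s \mapsto \lambda(s(y))$ on $H^0(\E)$. By Lemma \ref{two}(a), this form kills all the sections vanishing at $x$ if and only if $y=x$. In that case it determines $\lambda$, as $\E$ is globally generated. Thus each point over $x$ is the only point in its fiber of $\varphi$. It follows that $\varphi$ is generically finite onto its image, so $\O_{\PP(\E)}(1)$ is big.

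(iv) This is Proposition \ref{key}.
\end{proof}

\section{A sharper bound}

To get Theorem \ref{main2} we keep the divisor $D$ and cut it with divisors that are more singular along $\Gamma$.

\begin{proof}[Proof of Theorem \ref{main2}]
After re-embedding as above we may assume that $t=1$. Take $\Gamma$, $V_i$ and $D$ as in the proof of Proposition \ref{key}; statements \eqref{sum} and \eqref{div} did not use $r \ge 2$.

Let $y \in X \setminus \Gamma$. By \eqref{sum} and global generation, we can form a basis of $\E_y$ from the values of $a_i$ sections of $V_i$, for suitable integers $a_i \ge 0$ with $a_1 + \ldots + a_d=r$. The wedge product $\sigma$ of these $r$ sections is nonzero at $y$ and vanishes to order at least $r-a_i$ at $x_i$. For each $i$, Lemma \ref{two}(b) gives $\tau_i \in H^0(\det \E)$ that is nonzero at $y$ and vanishes to order at least $r$ at $x_i$. Then
$$\sigma^r \tau_1^{a_1} \cdots \tau_d^{a_d} \in H^0((\det \E)^{\otimes 2r})$$
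is nonzero at $y$ and vanishes to order at least $r(r-a_i)+ra_i=r^2$ at every $x_i$. Lemma \ref{bezout} with $L=(\det \E)^{\otimes 2r}$, $S=\Gamma$, $m=r^2$ and $Z=D$ now gives
$$(2r)^{n-1} c_1(\E)^n \ge r^{2(n-1)} \cdot r(d-1),$$
which is the required inequality.
\end{proof}

\begin{remark}
\label{sharp}
Let $X \subset \PP^3$ be a smooth cubic surface and let $T$ be the pull-back of $\O_{\PP^2}(1)$ under a contraction of six disjoint lines. Then $T$ is Ulrich (see \cite[Prop.~4.1]{b}), hence so is $\E = T^{\oplus r}$. The surface is not covered by lines and $c_1(\E)^2=r^2$, so equality holds in Theorem \ref{main2} for every $r$. The case $r=1$ also shows that Theorem \ref{main}(iv) fails for line bundles.
\end{remark}

\begin{remark}
The proofs show that Theorems \ref{main} and \ref{main2} hold for every vector bundle that is $0$-regular with respect to $\O_X(t)$. For parts (i)--(iii) of Theorem \ref{main} this recovers \cite[Thm.~7.2]{lo}.
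\end{remark}

\end{document}
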